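\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,mathtools,mathrsfs}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Corep}{\operatorname{Corep}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
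\newcommand{\Cyc}{\operatorname{Cyc}}
\newcommand{\Os}{\mathscr{O}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Us}{\mathscr{U}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bh}{\mathbf{h}}

\numberwithin{equation}{section}

\begin{document}

\title[Minimal fiber functors]
{Minimal fiber functors for nonsolvable affine algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A fiber functor on $\Rep(G)$ is minimal if it does not factor through a proper
closed subgroup of $G$. We prove that every complex affine algebraic group with
nonsolvable identity component admits a minimal fiber functor. When the identity
component is solvable, all fiber functors come from Hopf $2$-cocycles. In
particular, every connected reductive group except $\Gm$ is the Tannakian group
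of a minimal cotriangular Hopf algebra. The functors are obtained by twisting a
nonclassical fiber functor for $\SL_2$ by a coaction built from a cyclic tensor,
and we compute their supports. For $\SL_d$ they give explicit irreducible
involutive solutions of the Yang--Baxter equation, which we classify up to
conjugacy. It follows that the fiber functors for $\SL_3$ already encode pairs of
cubic forms in any number of variables, and that irreducible involutive solutions
on $\CC^D$ depend on a number of parameters of order $D^4$.
\end{abstract}

\maketitle
\begingroup
\footnotesize
\tableofcontents
\endgroup

\section{Introduction}\label{sec:introduction}

Fix an affine algebraic group $G$ over $\CC$. A \textbf{fiber functor} on
$\Rep(G)$ is an exact faithful tensor functor $F:\Rep(G)\to\Vect$, not required
to respect the symmetry. Giving such a functor amounts to realizing $\Rep(G)$ as
the category of comodules over a cotriangular Hopf algebra. The functor is
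\textbf{classical} if it preserves dimensions, and classical fiber functors
correspond to Hopf $2$-cocycles on $\Os(G)$. It is \textbf{minimal} if it does not
factor through the restriction to a proper closed subgroup. Every fiber functor
is obtained from a minimal one on a subgroup, its support. So the first step in
any classification is to find the groups that carry minimal functors.

For classical functors, minimality is a severe restriction. The finite case is
governed by the theory of Movshev \cite{Mo}. Unipotent, nilpotent and solvable
groups are studied in \cite{EG2,G1,G3}. For reductive groups, Etingof and Gelaki
asked the following.

\begin{question}[{\cite[Question 7.2]{EG1}}]\label{q:torus}
Is the support of a Hopf $2$-cocycle, when it is reductive, always a finite
extension of a torus? \qed
\end{question}

Gelaki \cite{G2} proved that a minimal Hopf $2$-cocycle on a reductive group
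other than a torus cannot be reached by deforming the trivial one. He also
treated the groups with toral identity component, showing that all their fiber
functors are classical and deciding which ones are minimal. For other groups Hopf
$2$-cocycles do not account for all fiber functors, and the basic problem is this.

\begin{question}\label{q:minimal}
Which affine algebraic groups admit a minimal fiber functor? \qed
\end{question}

Nonclassical fiber functors are well understood for $\SL_2$, where they
correspond to bilinear forms \cite{Gu,DVL,B,EO}. They can be transported to a
larger group along a homomorphism from $\SL_2$, or combined by the gluing of
\cite{Gu}. For a simple group of rank at least two, the resulting functors
factor through a proper subgroup. In positive characteristic, Jones \cite{J}
obtained examples of higher rank from affine buildings. In characteristic zero
we know of no earlier example of a minimal fiber functor for any simple group of
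rank at least two.

Our main result is that the only obstructions in Question~\ref{q:minimal} come
from solvable groups.

\begin{maintheorem}[Theorem~\ref{thm:dichotomy}]
If $G^\circ$ is not solvable, then $\Rep(G)$ admits minimal fiber functors, with
infinitely many different dimension functions. If $G^\circ$ is solvable, then
every fiber functor on $\Rep(G)$ is classical.
\end{maintheorem}

The first assertion places no condition on the unipotent radical or the
component group. The second is a quick consequence of \cite{G2}. Together with
the minimality criterion of \cite{G2}, the theorem answers
Question~\ref{q:minimal} for all reductive groups. In particular, a connected
reductive group admits a minimal fiber functor unless it is $\Gm$
(Corollary~\ref{cor:reductive}). Thus the analogue of Question~\ref{q:torus} for
general fiber functors fails for every reductive group for which it could fail.
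Our functors are not classical, so they do not bear on Question~\ref{q:torus}
itself.

The construction occupies Section~\ref{sec:twisting}. We start from a
homomorphism $\SL_2\to G$ and a Galois object $A$ for $\SL_2$ introduced by
Bichon \cite{B}. The algebra $A$ is generated by a large number of
noncommuting column vectors. This leaves room for equivariant coactions on $A$
of the enveloping algebra of $\operatorname{Lie}(G)$, and each coaction twists
the tensor structure. We attach a coaction to every cyclically invariant tensor
whose coefficients are highest weight vectors in $\operatorname{Lie}(G)$. No
Yang--Baxter equation, or any other nonlinear condition, is imposed on this
tensor. The substitution that defines the coaction is modeled on the Hamiltonian
shears of noncommutative symplectic geometry \cite{Kn}. To reach the other
components of $G$ we add a twist by a grading, as in \cite{R}, but with a free
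group in place of a lattice. In Section~\ref{sec:support} we prove that the
support is the subgroup generated by all of these data
(Theorem~\ref{thm:support}).

In Section~\ref{sec:ybe} we specialize to $\SL_d$. Let $\Cyc(X)$ be the space of
cyclically invariant tensors in $X^{\otimes3}$.

\begin{maintheorem}[Theorem~\ref{thm:ybe}]
Let $d\geq3$, $\dim M=d-2$ and $\dim X=k\geq2$. Each
$c\in(M^*\oplus M)\otimes\Cyc(X)$ defines a fiber functor on $\Rep(\SL_d)$ and an
explicit involutive solution $R_c$ of the Yang--Baxter equation on $\CC^{d+2k}$.
If the coefficients of $c$ span $M^*\oplus M$, then the functor is minimal and
$R_c$ is irreducible. Two solutions $R_c$, $R_{c'}$ are conjugate if and only if
$c$, $c'$ lie in one orbit of $\GL(M)\times\GL(X)$.
\end{maintheorem}

Hence no list of normal forms like the one for $\SL_2$ can be expected in higher
rank. Another consequence is that the irreducible involutive solutions on
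$\CC^D$ form a variety of dimension at least $\frac{9}{1024}D^4-O(D^3)$, inside a
space of matrices of dimension $D^4$ (Corollary~\ref{cor:count}).

\section{Preliminaries}\label{sec:preliminaries}

The ground field is $\CC$, and representations are rational and
finite dimensional. We write $\sigma$ for the flip of two tensor factors, and
also for its image under a functor. Background on tensor categories can be
found in \cite{EGNO}.

\subsection{Minimal fiber functors}\label{sec:minimal}

We write the tensor structure of a fiber functor $F$ as a product
\[
 F(W)\otimes F(W')\xrightarrow{\cong}F(W\otimes W'),\qquad
 \varphi\otimes\psi\longmapsto\varphi*\psi .
\]
Reconstruction gives a Hopf algebra $\Hs_F$ with $\Corep(\Hs_F)\simeq\Rep(G)$,
and the symmetry of $\Rep(G)$ gives a cotriangular form $R_F$ on $\Hs_F$. If $F$
preserves dimensions, then its underlying functor is isomorphic to the forgetful
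functor, and $F$ is given by a Hopf $2$-cocycle \cite[Section 4]{EG1}.

A cotriangular Hopf algebra is called minimal if its form is nondegenerate. The
next lemma reconciles this with our terminology. For Hopf $2$-cocycles it is
contained in \cite[Theorem 3.1]{G1}, and the general case is proved in the same
way.

\begin{lemma}\label{lem:nondegenerate}
Every fiber functor $F$ on $\Rep(G)$ has the form $F'\circ\Res^G_H$, where $H$ is
a closed subgroup and $R_{F'}$ is nondegenerate. Moreover, $F$ is minimal if and
only if $R_F$ is nondegenerate.
\end{lemma}

\begin{proof}
Let $\overline{\Hs}$ be the quotient of $\Hs_F$ by the radical of $R_F$. It is a
cotriangular Hopf algebra with nondegenerate form \cite[Proposition 2.1]{G1}.
Every object of $\Corep(\overline{\Hs})$ is a subquotient of an object coming
from $\Rep(G)$, so its high exterior powers vanish. By
\cite[Th\'eor\`eme 7.1]{D}, the finitely generated symmetric category
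$\Corep(\overline{\Hs})$ is $\Rep(H)$ for an affine algebraic group $H$. The
functor $\Rep(G)\to\Rep(H)$ is restriction along a homomorphism $H\to G$, which
is a closed embedding by \cite[Proposition 2.21]{DM}. This proves the first
claim. If $F$ is minimal, then $H=G$, so $R_F$ is nondegenerate.

Conversely, suppose that $F\cong F'\circ\Res^G_H$ with $H\neq G$. Then
$\Hs_F\to\Hs_{F'}$ is surjective but not injective, and $R_F$ is the pullback of
$R_{F'}$. Hence $R_F$ is degenerate.
\end{proof}

We call $H$ a \textbf{support} of $F$. A nonzero vector $\psi\in F(W)$ is
\textbf{normal} if
\begin{equation}\label{eq:normal}
 \sigma\bigl(F(U)*\psi\bigr)\subseteq\psi*F(U)
 \qquad\text{for all }U\in\Rep(G).
\end{equation}

\begin{lemma}\label{lem:criterion}
Suppose that for every $W\in\Rep(G)$, each normal vector in $F(W)$ spans $F(\ell)$
for some $G$-stable line $\ell\subseteq W$. Then $F$ is minimal.
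\end{lemma}

\begin{proof}
Let $F=F'\circ\Res^G_H$. By Chevalley's theorem, $H$ is the stabilizer of a line
$\ell'$ in some $W\in\Rep(G)$. The object $\ell'\in\Rep(H)$ is invertible, so
$F'(\ell')$ is a line in $F(W)$. The flip $U\otimes\ell'\to\ell'\otimes U$ is a
morphism in $\Rep(H)$, so this line is spanned by a normal vector. Therefore
$F'(\ell')=F'(\ell)$ for a $G$-stable line $\ell$. Since $F'$ is exact and
faithful, $\ell'=\ell$ and $H=G$.
\end{proof}

\subsection{\texorpdfstring{Fiber functors for $\SL_2$}{Fiber functors for SL2}}
\label{sec:sl2}

Let $L:=\SL_2$, and let $V$ be its standard module, with basis $e_1,e_2$. Let
$\langle\,,\rangle$ be the invariant form with $\langle e_1,e_2\rangle=1$, and put
$\epsilon:=e_1\otimes e_2-e_2\otimes e_1$. If $B$ is an algebra,
$\varphi\in W\otimes B$ and $\psi\in W'\otimes B$, then
$\varphi\cdot\psi\in W\otimes W'\otimes B$ is obtained by multiplying in $B$. For
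$b=e_1\otimes b_1+e_2\otimes b_2$ and $b'$ in $V\otimes B$ we set
\[
 \langle b,b'\rangle:=b_1b_2'-b_2b_1'\in B .
\]

Fix integers $k\geq2$, $r\geq1$ and numbers $q_1,\dots,q_r\in\CC^\times$ such that
\begin{equation}\label{eq:trace-condition}
 2k+\sum_{m=1}^r(q_m+q_m^{-1})=2 .
\end{equation}
Let $\Nc$ be the vector space of dimension $N:=2k+2r$ with basis
\[
 x_j,\ y_j\quad(1\leq j\leq k),\qquad z_m,\ z_m'\quad(1\leq m\leq r).
\]
We call these basis vectors \textbf{letters}. Let $E$ be the bilinear form on
$\Nc$ whose nonzero values on letters are
\[
 E(x_j,y_j)=1,\quad E(y_j,x_j)=-1,\quad E(z_m,z_m')=1,\quad E(z_m',z_m)=-q_m,
\]
and let
\[
 \omega:=\sum_j(x_j\otimes y_j-y_j\otimes x_j)
 +\sum_m(q_m^{-1}z_m\otimes z_m'-z_m'\otimes z_m).
\]
Define an algebra $A$ with two generators $b_1,b_2$ for each letter $b$. We
identify $b$ with $e_1\otimes b_1+e_2\otimes b_2\in V\otimes A$, and impose the
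relations
\begin{gather}
 \langle b,b'\rangle=E(b,b')\qquad\text{for all letters }b,b',
 \label{eq:rel1}\\
 \sum_j(x_j\cdot y_j-y_j\cdot x_j)
 +\sum_m(q_m^{-1}z_m\cdot z_m'-z_m'\cdot z_m)=\epsilon\otimes1 .
 \label{eq:rel2}
\end{gather}
The group $L$ acts on $A$ in such a way that the letters are invariant elements
of $V\otimes A$.

\begin{theorem}[{\cite[Theorem 1.1 and Section 3]{B}}]\label{thm:bichon}
The functor $F_0(W):=(W\otimes A)^L$, with the product $\varphi\cdot\psi$, is a
fiber functor on $\Rep(L)$. The letters form a basis of $F_0(V)$.
\end{theorem}

In the notation of \cite{B}, $A$ is the bi-Galois object attached to the pair of
forms $\langle\,,\rangle$ and $E$. Equation~\eqref{eq:trace-condition} is the
condition $\tr(E^{-1}E^t)=-2$ that guarantees $A\neq0$. By the Clebsch--Gordan
rule,
\begin{equation}\label{eq:dimension}
 \dim F_0(W)=\tr_W\bigl(\operatorname{diag}(s,s^{-1})\bigr),
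 \qquad s+s^{-1}=N .
\end{equation}

Since $F_0$ is exact and monoidal, it takes the symmetric algebra of $V$ to
\[
 \Pi:=\bigoplus_{n\geq0}\Pi_n=T(\Nc)/(\omega),\qquad \Pi_n:=F_0(S^nV).
\]
Let $\Lambda$ be the monoid generated by the letters, subject only to
$z_1z_1'=z_1'z_1$. Each element of $\Lambda$ is represented by a unique word that
does not contain $z_1'z_1$, and we identify it with that word.

\begin{lemma}\label{lem:leading}
The words in $\Lambda$ form a basis of $\Pi$. There is a total order on $\Lambda$,
preserved by left and right multiplication, with the following property. The
product in $\Pi$ of $\mu,\nu\in\Lambda$ is a nonzero multiple of their product in
$\Lambda$, plus a linear combination of smaller words.
\end{lemma}

\begin{proof}
The relation $\omega=0$ replaces $z_1'z_1$ by $q_1^{-1}z_1z_1'$ plus words in the
other letters. This rule terminates and has no overlaps, so the first claim
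follows from the diamond lemma \cite{Be}. The monoid $\Lambda$ embeds in the free
product of $\mathbb Z^2$ with a free group, and this group has a two-sided
invariant total order \cite{V}. Order $\Lambda$ first by the total number of
letters $z_1,z_1'$, and then by the order of this group.
\end{proof}

Let $\Gamma$ be the free group on $\gamma_1,\dots,\gamma_r$. The relations
\eqref{eq:rel1} and \eqref{eq:rel2} are homogeneous for two gradings of $A$. The
first is by $\mathbb Z$, with $x_j$ of degree $1$, $y_j$ of degree $-1$, and
$z_m,z_m'$ of degree $0$. The word \textbf{degree} will always refer to this
grading. The second is by $\Gamma$, and is given by
\[
 \gamma(x_j)=\gamma(y_j)=1,\qquad \gamma(z_m)=\gamma_m,\qquad
 \gamma(z_m')=\gamma_m^{-1}.
\]
Both gradings are $L$-invariant, so they pass to each $F_0(W)$.

\section{Twisting by a coaction}\label{sec:twisting}

Let $G$ be an affine algebraic group with Lie algebra $\mathfrak g$.

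\subsection{Admissible data}\label{sec:data}

An \textbf{admissible datum} $\Dc$ for $G$ consists of the following.
\begin{enumerate}
\item A nontrivial homomorphism $\iota:L\to G$. We use it to regard $G$-modules
as $L$-modules.
\item Numbers $k,r,q_1,\dots,q_r$ as in \S\ref{sec:sl2}.
\item Elements $g_1,\dots,g_r\in G$ that commute with $\iota(L)$.
\item An $L$-linear map $\xi_{\bh}:S^nV\to\mathfrak g$ for each $n\geq0$ and each
sequence $\bh\in\{1,\dots,k\}^{n+2}$. We require that $\xi_\bh=0$ for large $n$,
and that $\xi_\bh$ be unchanged by cyclic permutations of $\bh$.
\end{enumerate}
Let $G_\Dc$ be the smallest closed subgroup of $G$ that contains $\iota(L)$ and
the $g_m$, and whose Lie algebra contains the images of the $\xi_\bh$.

The group $\Gamma$ maps to $G$ by $\gamma_m\mapsto g_m$. Form the Hopf algebra
\[
 \Us:=U(\mathfrak g)\rtimes\CC\Gamma .
\]
It acts on every $G$-module, compatibly with tensor products. The group $L$ acts
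on $\Us$ by the adjoint action on $\mathfrak g$ and trivially on $\Gamma$. The
action of $\Us$ on a $G$-module is then $L$-equivariant.

For $\bi=(i_1,\dots,i_n)$, put
$x_\bi:=x_{i_1}\cdot x_{i_2}\cdots x_{i_n}\in V^{\otimes n}\otimes A$. Since
$\langle x_i,x_j\rangle=0$ for all $i,j$, we have the key property
\begin{equation}\label{eq:symmetric}
 x_\bi\text{ is invariant under all permutations of the }n\text{ factors }V .
\end{equation}
We regard $\xi_\bh$ as a map on $V^{\otimes n}$, through the projection onto
$S^nV$. Define
\begin{equation}\label{eq:delta}
 \delta_j:=\sum_{i,\bi}x_i\cdot\xi_{ji\bi}(x_\bi)
 =\sum_{\bi,i}\xi_{j\bi i}(x_\bi)\cdot x_i
 \ \in\ (V\otimes\mathfrak g\otimes A)^L .
\end{equation}
Here $i$ is an index and $\bi$ runs over sequences of all lengths. The two sums
agree by \eqref{eq:symmetric}, after identifying $\mathfrak g\otimes V$ with
$V\otimes\mathfrak g$.

\subsection{The coaction}\label{sec:coaction}

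\begin{proposition}\label{prop:coaction}
The formulas
\[
 \pi(x_j)=x_j,\qquad \pi(y_j)=y_j+\delta_j,\qquad
 \pi(z_m)=\gamma_mz_m,\qquad \pi(z_m')=\gamma_m^{-1}z_m',
\]
read in $V\otimes\Us\otimes A$, define an $L$-equivariant algebra homomorphism
$\pi:A\to\Us\otimes A$. It is a left coaction of $\Us$. If $a\in A$ is
homogeneous for both gradings, then
\begin{equation}\label{eq:triangular}
 \pi(a)=\gamma(a)\otimes a+(\text{terms of higher degree}).
\end{equation}
\end{proposition}

\begin{proof}
We check the relations in the algebra $\Us\otimes A$. For a letter $b$, the two
expressions in \eqref{eq:delta} give
\[
 \langle b,\delta_j\rangle=\sum_{i,\bi}E(b,x_i)\,\xi_{ji\bi}(x_\bi),
 \qquad
 \langle\delta_j,b\rangle=\sum_{\bi,i}E(x_i,b)\,\xi_{j\bi i}(x_\bi).
\]
Both vanish unless $b$ is one of the $y_l$. Using the second expression for
$\delta_l$ and the first for $\delta_j$, we also get
$\langle\delta_l,\delta_j\rangle=0$, because each term has a factor
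$\langle x_i,x_{i'}\rangle$. Hence
\[
 \langle\pi(y_l),\pi(y_j)\rangle
 =\sum_\bi\bigl(\xi_{l\bi j}-\xi_{jl\bi}\bigr)(x_\bi)=0
\]
by cyclic invariance. For every other pair of letters,
\[
 \langle\pi(b),\pi(b')\rangle=E(b,b')\,\gamma(b)\gamma(b')=E(b,b').
\]
Thus \eqref{eq:rel1} is preserved.

Applying $\pi$ changes the left side of \eqref{eq:rel2} by
$\sum_j(x_j\cdot\delta_j-\delta_j\cdot x_j)$. The sum $\sum_jx_j\cdot\delta_j$ is
obtained by applying $\xi_\bh$ to the last $n$ factors $V$ of $x_\bh$, and summing
over all $n$ and all $\bh$ of length $n+2$. The sum $\sum_j\delta_j\cdot x_j$ is
obtained by applying $\xi_{\bh'}$ to the middle $n$ factors of $x_\bh$, where
$\bh'$ is $\bh$ with its last entry moved to the front. These sums are equal by
\eqref{eq:symmetric} and cyclic invariance. So $\pi$ is well defined.

The images of the letters are $L$-invariant, so $\pi$ is $L$-equivariant. The
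coaction axioms need only be checked on generators. They hold because the
$\gamma_m$ are grouplike, the elements of $\mathfrak g$ are primitive, and
$\delta_j$ involves only the letters $x_i$, which $\pi$ fixes. Finally, $y_j$ has
degree $-1$ and all terms of $\delta_j$ have positive degree. This gives
\eqref{eq:triangular}.
\end{proof}

\subsection{The twisted tensor structure}\label{sec:twisted}

Write $\pi(a)=a_{(-1)}\otimes a_{(0)}$. Let $W$ be an $L$-module and $U$ a
$G$-module. For $\psi=\sum w\otimes a\in F_0(W)$ and
$\theta=\sum u\otimes a'\in F_0(U)$, set
\begin{equation}\label{eq:star}
 \psi*\theta:=\sum w\otimes a_{(-1)}u\otimes a_{(0)}a' .
\end{equation}
This lies in $F_0(W\otimes U)$ because $\pi$ is equivariant. It is natural for
$L$-maps in $W$ and for $G$-maps in $U$. We will also use the product
\[
 \psi*_0\theta:=\psi\cdot\bigl(\gamma(\psi)\theta\bigr),
\]
defined in this way for $\Gamma$-homogeneous $\psi$ and extended linearly. Here
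$\Gamma$ acts on $F_0(U)$ through its action on $U$, which commutes with $L$.

\begin{proposition}\label{prop:functor}
The following hold.
\begin{enumerate}
\item The product $*_0$ preserves degrees, and the difference of $*$ and $*_0$
strictly raises them. Both products are isomorphisms
$F_0(W)\otimes F_0(U)\to F_0(W\otimes U)$.
\item The functor $F_\Dc(W):=F_0(W)$, with the product $*$, is a fiber functor on
$\Rep(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The first claim follows from \eqref{eq:triangular}. The product $*_0$ is the
tensor structure of $F_0$ composed with an invertible operator, so it is
bijective. The spaces are finite dimensional, so $*$ is bijective by
triangularity.

(2) The functor is exact and faithful because $F_0$ is. The unit axioms follow
from $\pi(1)=1\otimes1$ and the counit axiom. For three elements
$\sum w\otimes a$, $\sum w'\otimes a'$ and $\sum w''\otimes a''$, both ways of
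bracketing the product give
\[
 \sum w\otimes a_{(-2)}w'\otimes a_{(-1)}a'_{(-1)}w''\otimes a_{(0)}a'_{(0)}a'',
\]
since $\pi$ is a multiplicative coaction.
\end{proof}

\section{Supports}\label{sec:support}

\subsection{Normal vectors}\label{sec:normal}

We now find the normal vectors of $F_\Dc$. The idea is to test
\eqref{eq:normal} first on powers of $x_1$ and $x_2$, which are not affected by
the twist.

\begin{proposition}\label{prop:normal}
Let $W\in\Rep(G)$ and let $\psi\in F_\Dc(W)$ be normal. Then $\psi=w\otimes1$ for a
vector $w\in W^L$, and the line $\CC w$ is stable under $G_\Dc$.
\end{proposition}

\begin{proof}
Since $\iota$ is nontrivial, tensor powers of a faithful $G$-module contain
$S^pV$ for arbitrarily large $p$. Choose $U\in\Rep(G)$ and an $L$-embedding
$\eta:S^pV\to U$, with $p\geq1$ at least as large as every highest weight of $L$
in $W$. We also write $\eta$ for the induced map $\Pi_p\to F_0(U)$.

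\smallskip
\emph{Step 1: $\psi$ lies in $W^L\otimes1$.}
Suppose not. Then some $L$-map $W\to S^nV$, with $0<n\leq p$, sends $\psi$ to a
nonzero element $\psi'\in\Pi_n$. For $i=1,2$, let $\varphi_i:=\eta(x_i^p)$. Since
$\pi$ fixes the letter $x_i$, we have $\varphi_i*\psi=\varphi_i\cdot\psi$. By
normality there is $\theta_i\in F_0(U)$ with
$\sigma(\varphi_i\cdot\psi)=\psi*\theta_i$. Both sides are natural for $L$-maps in
$W$, so
\[
 \sigma(\varphi_i\cdot\psi')=\psi'*\theta_i .
\]
The left side is nonzero, so $\theta_i\neq0$. Let $\psi''$ and $\theta_i''$ be the
nonzero components of lowest degree of $\psi'$ and $\theta_i$. By
Proposition~\ref{prop:functor}(1), comparing the terms of lowest degree gives
\begin{equation}\label{eq:lowest}
 \sigma(\varphi_i\cdot\psi'')=\psi''*_0\theta_i'' .
\end{equation}

Let $U_p:=\Hom_L(S^pV,U)$. The projection of $U$ onto its isotypic component
$U_p\otimes S^pV$ commutes with $L$ and $\Gamma$. Expand $\psi''$ and the
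projection of $\theta_i''$ in the basis of Lemma~\ref{lem:leading}, as
\[
 \sum_\mu\kappa_\mu\,\mu\in\Pi_n
 \qquad\text{and}\qquad
 \sum_\nu\eta_\nu\otimes\nu\in U_p\otimes\Pi_p .
\]
Apply this projection to \eqref{eq:lowest}, followed by the multiplication
$S^nV\otimes S^pV\to S^{n+p}V$. Multiplication in the symmetric algebra absorbs
the flip, and we obtain
\[
 \eta\otimes x_i^p\psi''
 =\sum_{\mu,\nu}\kappa_\mu\,\gamma(\mu)\eta_\nu\otimes\mu\nu
 \qquad\text{in }U_p\otimes\Pi_{n+p}.
\]
Let $\mu_0$ be the largest word with $\kappa_{\mu_0}\neq0$. By
Lemma~\ref{lem:leading}, the left side is nonzero and its largest word is
$x_i^p\mu_0$. Hence some $\eta_\nu$ is nonzero, and we let $\nu_0$ be the largest
such $\nu$. Since $\gamma(\mu_0)$ acts invertibly on $U_p$, the largest word on
the right is $\mu_0\nu_0$. Therefore $x_i^p\mu_0=\mu_0\nu_0$ in $\Lambda$.

The letter $x_i$ does not occur in the defining relation of $\Lambda$, and $\mu_0$
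has length $n\leq p$. It follows that $\mu_0=x_i^n$. But $\mu_0$ does not depend on
$i$, so $x_1^n=x_2^n$. This contradicts $n>0$. Thus $\psi=w\otimes1$ with
$w\in W^L$.

\smallskip
\emph{Step 2: the line $\CC w$ is stable.}
We now have $\psi*\theta=w\otimes\theta$ for all $\theta$. So normality says that,
for every $\varphi\in F_0(U)$, the image of $\varphi*\psi$ in
$U\otimes(W/\CC w)\otimes A$ is zero.

First take $\varphi:=\eta(z_mx_1^{p-1})\neq0$. Then
$\varphi*\psi=\varphi\cdot(g_mw\otimes1)$, so $g_mw\in\CC w$.

Next take $\varphi:=\eta(y_jx_1^{p-1})$. Its image under $\pi$ is obtained by
replacing $y_j$ with $y_j+\delta_j$. Let $\lambda:W/\CC w\to S^nV$ be any $L$-map.
For a sequence $\bi$ of length $n'+1$, the map
\[
 S^{n'}V\longrightarrow S^nV,\qquad
 v\longmapsto\lambda\bigl(\xi_{j\bi}(v)w+\CC w\bigr),
\]
is $L$-linear. So it is zero if $n'\neq n$, and it is a scalar $\kappa_{j\bi}$ if
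$n'=n$. Apply to $\varphi*\psi$ the map $\lambda$, an $L$-linear left inverse of
$\eta$, and the multiplication $S^pV\otimes S^nV\to S^{p+n}V$. This gives
\[
 \sum_{\bi}\kappa_{j\bi}\,x_{i_1}\cdots x_{i_{n+1}}x_1^{p-1}=0
 \qquad\text{in }\Pi_{p+n}.
\]
These words are linearly independent, so all $\kappa_{j\bi}$ vanish. Since $j$,
$n$ and $\lambda$ were arbitrary, the image of every $\xi_\bh$ preserves $\CC w$.

Thus the stabilizer of $\CC w$ is a closed subgroup that contains $\iota(L)$ and
the $g_m$, and its Lie algebra contains the images of the $\xi_\bh$. Hence it
contains $G_\Dc$.
\end{proof}

\begin{theorem}\label{thm:support}
For every admissible datum $\Dc$, the functor $F_\Dc$ is the restriction to
$G_\Dc$ followed by a minimal fiber functor on $\Rep(G_\Dc)$. In particular,
$F_\Dc$ is minimal if and only if $G_\Dc=G$.
\end{theorem}

\begin{proof}
The datum $\Dc$ is also admissible for $G_\Dc$, and \eqref{eq:star} uses only the
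action of this subgroup. So we may assume that $G=G_\Dc$. If $\CC w$ is a
$G$-stable line with $w\in W^L$, then $F_\Dc(\CC w)$ is spanned by $w\otimes1$.
The claim now follows from Proposition~\ref{prop:normal} and
Lemma~\ref{lem:criterion}.
\end{proof}

\subsection{Existence of minimal fiber functors}\label{sec:existence}

We are ready to prove the main result.

\begin{theorem}\label{thm:dichotomy}
Let $G$ be an affine algebraic group over $\CC$.
\begin{enumerate}
\item If $G^\circ$ is not solvable, then there is a nontrivial homomorphism
$\iota:\SL_2\to G$ whose centralizer meets every component of $G$.
\item Let $\iota$ be any such homomorphism. For every sufficiently large even
integer $N$, there is a minimal fiber functor $F$ on $\Rep(G)$ with
\[
 \dim F(W)=\tr_W\bigl(\iota(\operatorname{diag}(s,s^{-1}))\bigr),
 \qquad s+s^{-1}=N .
\]
\item If $G^\circ$ is solvable, then every fiber functor on $\Rep(G)$ is
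classical.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G_u$ be the unipotent radical, and write $G=K\ltimes G_u$ with $K$ reductive
\cite{Ms}.

(1) The group $K^\circ$ is not a torus. Let $\iota:\SL_2\to K^\circ$ be a principal
homomorphism. Any two principal homomorphisms are conjugate under $K^\circ$
\cite{Ko}, and the conjugate of $\iota$ by an element of $K$ is again principal.
Hence the centralizer of $\iota$ meets every component of $K$, and therefore
every component of $G$.

(2) Choose $g_1,\dots,g_r$ in the centralizer of $\iota$, with $r\geq1$, whose
images generate $G/G^\circ$. Decompose $\mathfrak g$ into simple $L$-modules, with
embeddings $\zeta_j:S^{n_j}V\to\mathfrak g$ for $1\leq j\leq k_0$. Take any
$k\geq\max(k_0,2)$ and any solution of \eqref{eq:trace-condition}. Let
$\xi_\bh:=\zeta_j$ if $\bh$ consists of $n_j+2$ copies of $j$, and let $\xi_\bh:=0$
for all other $\bh$. This defines an admissible datum $\Dc$. The group $G_\Dc$ has
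Lie algebra $\mathfrak g$ and meets every component, so $G_\Dc=G$. By
Theorem~\ref{thm:support}, $F_\Dc$ is minimal. Its dimensions are given by
\eqref{eq:dimension}, with $N=2k+2r$.

(3) The subcategory $\Rep(G/G_u)$ contains all simple objects of $\Rep(G)$, and
the identity component of $G/G_u$ is a torus. For such a reductive group, every
fiber functor is classical \cite[Theorem 3.8]{G2}. So a fiber functor on
$\Rep(G)$ preserves the dimensions of simple objects. By exactness, it preserves
all dimensions.
\end{proof}

\begin{corollary}\label{cor:hopf}
If $G^\circ$ is not solvable, then $\Rep(G)$ is equivalent, as a symmetric tensor
category, to the category of finite-dimensional comodules over a finitely
generated minimal cotriangular Hopf algebra.
\end{corollary}

\begin{proof}
Take $\Hs_F$ for a minimal $F$ and apply Lemma~\ref{lem:nondegenerate}. This
algebra is generated by the matrix coefficients of $F(W\oplus W^*)$, for any
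faithful $W$.
\end{proof}

\begin{corollary}\label{cor:reductive}
Let $G$ be reductive. If $G^\circ$ is not a torus, then $G$ admits a minimal fiber
functor. If $G^\circ$ is a torus, then its minimal fiber functors are the minimal
Hopf $2$-cocycles described in \cite[Theorem 3.10]{G2}. In particular, $\Gm$ is
the only connected reductive group with no minimal fiber functor.
\end{corollary}

\begin{proof}
Only the last claim needs comment. For a torus $T$, gauge classes of Hopf
$2$-cocycles correspond to alternating bicharacters of the character lattice,
and the minimal ones to nondegenerate bicharacters. If $\dim T=1$, then every
alternating bicharacter is trivial. If $\dim T\geq2$, choose the values on the
pairs of distinct basis vectors to be multiplicatively independent. The
resulting bicharacter is nondegenerate. The trivial group is clear.
\end{proof}

\begin{example}\label{ex:e8}
Let $G$ be of type $E_8$, and let $\iota$ correspond to a root. As an $L$-module,
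\[
 \mathfrak g=S^2V\oplus V^{\oplus56}\oplus\CC^{133}.
\]
The summand $V^{\oplus56}$ is the odd part of a $\mathbb Z/2\mathbb Z$-grading of a
simple Lie algebra, so it generates $\mathfrak g$. Take $k=6$, $r=1$ and $g_1=1$.
There are $76$ cyclic classes of sequences of length three. So we may choose the
maps $\xi_{ijl}$ to span $\Hom_L(V,\mathfrak g)$, and all other $\xi_\bh$ to be
zero. Here $N=14$, and we get a minimal fiber functor with
$\dim F(\mathfrak g)=195+56\cdot14+133=1112$. \qed
\end{example}

\begin{remark}\label{rem:deformation}
Let $G$ be connected and nonsolvable, and choose $\Dc$ with $G_\Dc=G$ and all
$g_m=1$. Multiplying every $\xi_\bh$ by $t\in\CC$ gives a polynomial family of
tensor structures on a fixed functor. The fiber at $t=0$ factors through
$\SL_2$, and every other fiber is minimal. So the deformation theorem of
\cite[Section 5]{G2} has no analogue for deformations of nonclassical functors.
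\qed
\end{remark}

\section{Involutive solutions of the Yang--Baxter equation}\label{sec:ybe}

Let $S$ be a finite-dimensional vector space. An \textbf{involutive solution} on
$S$ is an operator $R\in\End(S\otimes S)$ such that
\[
 R^2=\id,\qquad R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23}.
\]
We call it \textbf{irreducible} if no proper nonzero subspace $S'\subset S$
satisfies $R(S\otimes S')\subseteq S'\otimes S$. For a fiber functor $F$ and an
object $W$, the flip of $W\otimes W$ induces an involutive solution on $F(W)$.
Isomorphic fiber functors give solutions that are conjugate under $\GL(F(W))$.

\subsection{An explicit family}\label{sec:family}

Let $G:=\SL(W)$, where $W=V\oplus M$ and $\dim M=d-2\geq1$. Let $\iota$ be the
action of $L$ on the summand $V$. Take $k\geq2$, $r=1$ and $g_1=1$, and write
$z,z',q$ for $z_1,z_1',q_1$. Then $q+q^{-1}=2-2k$, so $q$ is real and negative.
Let $X$ and $Y$ be the spans of the $x_j$ and of the $y_j$. We have
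\[
 S:=F_0(W)=\Nc\oplus M,\qquad \dim S=d+2k .
\]

Consider an element
\[
 c=\sum_{j,i,l}(f_{jil},u_{jil})\otimes x_j\otimes x_i\otimes x_l
 \ \in\ (M^*\oplus M)\otimes\Cyc(X).
\]
Define $\xi_{jil}:V\to\mathfrak{sl}(W)$ by
\[
 \xi_{jil}(v)(v'+u):=f_{jil}(u)\,v+\langle v,v'\rangle\,u_{jil},
 \qquad v,v'\in V,\quad u\in M,
\]
and let all other $\xi_\bh$ be zero. Denote the resulting fiber functor by $F_c$.

Let $R_0$ be the operator on $S\otimes S$ given by
\[
 R_0(b\otimes b')=b\otimes b'-E(b,b')\,\omega,\qquad b,b'\in\Nc,
\]
and by the flip on $\Nc\otimes M$, $M\otimes\Nc$ and $M\otimes M$. This is the
solution obtained by the gluing of \cite{Gu}. Define $R_c$ by
\begin{equation}\label{eq:Rc}
\begin{aligned}
 R_c(y_j\otimes u)&=u\otimes y_j+\sum_{i,l}f_{jil}(u)\,x_i\otimes x_l,\\
 R_c(u\otimes y_j)&=y_j\otimes u-\sum_{i,l}f_{jil}(u)\,x_i\otimes x_l,\\
 R_c(y_j\otimes y_l)&=y_j\otimes y_l
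   +\sum_i\bigl(u_{jil}\otimes x_i-x_i\otimes u_{jil}\bigr),
\end{aligned}
\end{equation}
for $u\in M$, and by $R_c=R_0$ on all other products of letters and vectors of
$M$.

\begin{theorem}\label{thm:ybe}
The following statements hold.
\begin{enumerate}
\item The operator $R_c$ is the involutive solution induced by $F_c$ on $F_c(W)$.
The dimensions of its spaces of antisymmetric tensors have generating function
\[
 (1+t)^{d-2}\bigl(1+(2k+2)t+t^2\bigr).
\]
\item If the pairs $(f_{jil},u_{jil})$ span $M^*\oplus M$, then $F_c$ is minimal
and $R_c$ is irreducible.
\item The operators $R_c$ and $R_{c'}$ are conjugate under $\GL(S)$ if and only if
$c$ and $c'$ lie in the same orbit of $\GL(M)\times\GL(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Identify $F_0(W\otimes W)$ with $S\otimes S$ by the untwisted product. The flip
of $V\otimes V$ is $v\otimes v'\mapsto v\otimes v'-\langle v,v'\rangle\epsilon$. By
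\eqref{eq:rel1} and \eqref{eq:rel2}, the flip of $W\otimes W$ therefore becomes
$R_0$. By \eqref{eq:delta} and \eqref{eq:star}, the product $*$ becomes $\id+P$,
where
\[
 P(y_j\otimes u)=\sum_{i,l}f_{jil}(u)\,x_i\otimes x_l,\qquad
 P(y_j\otimes y_l)=\sum_ix_i\otimes u_{jil},
\]
and $P$ vanishes on the other products. We have $P^2=0$ and $P(\omega)=0$. So the
induced solution is $(\id-P)R_0(\id+P)$, which is \eqref{eq:Rc}. Its antisymmetric
tensors are the spaces $F_c(\bigwedge^nW)$, whose dimensions are given by
\eqref{eq:dimension}.

(2) The images of the $\xi_{jil}$ span $\Hom(M,V)\oplus\Hom(V,M)$, which generates
$\mathfrak{sl}(W)$. Thus $F:=F_c$ is minimal by Theorem~\ref{thm:support}.

The form $R_F$ defines a map $\Hs_F\to\Hs_F^*$ that preserves or reverses products.
Through it, $\Hs_F$ acts on the comodule $S$. The matrix coefficients of $S$ act
by the operators
\[
 b'\longmapsto(\id\otimes\lambda)R_c(b\otimes b'),\qquad b\in S,\quad\lambda\in S^*.
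\]
These coefficients generate $\Hs_F$, since every $G$-module is a summand of a sum
of tensor powers of $W$. Hence a subspace $S'$ with
$R_c(S\otimes S')\subseteq S'\otimes S$ is stable under $\Hs_F$. By
Lemma~\ref{lem:nondegenerate}, the image of $\Hs_F$ is dense in $\Hs_F^*$, so $S'$
is a subcomodule. Since $W$ is simple, $S'$ is $0$ or $S$.

(3) An element of $\GL(M)\times\GL(X)$ acts on $S$ if we use the dual action on $Y$
and fix $z,z'$. This action preserves $E$ and $\omega$, and it carries $R_c$ to
the solution attached to the image of $c$.

Conversely, let $g\in\GL(S)$ carry $R_c$ to $R_{c'}$. The partial trace of $R_c$
over the second factor does not depend on $c$, by \eqref{eq:Rc}. With $N=2k+2$, it
acts as
\[
 1\text{ on }M,\qquad N-1\text{ on }X\oplus Y,\qquad
 N-q^{-1}\text{ on }z,\qquad N-q\text{ on }z'.
\]
The map $g$ commutes with this operator, and $q<0$. So $g$ preserves $M$ and $\Nc$,
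and we may compare the blocks of $R_c$ and $R_{c'}$.

The block $\Nc\otimes\Nc\to\Nc\otimes\Nc$ is the identity minus the rank-one
operator $\omega E$. Hence $E(gb,gb')=\kappa E(b,b')$ for some
$\kappa\in\CC^\times$. The blocks $\Nc\otimes M\to\Nc\otimes\Nc$ and
$\Nc\otimes\Nc\to M\otimes\Nc$ are
\begin{align*}
 b\otimes u&\longmapsto\sum_{j,i,l}E(x_j,b)f_{jil}(u)\,x_i\otimes x_l,\\
 b\otimes b'&\longmapsto\sum_{j,i,l}E(x_j,b)E(x_l,b')\,u_{jil}\otimes x_i .
\end{align*}
Write $c=c_1+c_2$, with $c_1\in M^*\otimes X^{\otimes3}$ and
$c_2\in M\otimes X^{\otimes3}$, and similarly for $c'$. Since $E$ is nondegenerate,
these formulas give $g(c_1)=\kappa c_1'$ and $g(c_2)=\kappa^2c_2'$.

Let $X_c\subseteq X$ be the smallest subspace with
$c\in(M^*\oplus M)\otimes X_c^{\otimes3}$. Then $g$ maps $X_c$ onto $X_{c'}$. Extend
this isomorphism to an automorphism of $X$. Together with $g|_M$, it carries $c$
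to $\kappa c_1'+\kappa^2c_2'$. Finally, rescaling $X$ by $s$ and $M$ by $t$
multiplies the two components by $s^3t^{-1}$ and $s^3t$. A suitable choice of $s$
and $t$ removes the factors $\kappa$ and $\kappa^2$.
\end{proof}

\subsection{Moduli}\label{sec:moduli}

\begin{example}\label{ex:sl3}
Let $d=3$, so that $M=\CC$. Symmetric tensors are cyclically invariant. Hence any
two linearly independent cubic forms $c_1,c_2\in S^3X$ define a minimal fiber
functor $F$ on $\Rep(\SL_3)$ with $\dim F(\CC^3)=2k+3$. If two such functors are
isomorphic, then the ordered pairs of cubic hypersurfaces in $\mathbb P^{k-1}$
are projectively equivalent. The pair $c_1=x_1^3$, $c_2=x_2^3$, with $k=2$, gives an
irreducible solution on $\CC^7$. \qed
\end{example}

\begin{corollary}\label{cor:count}
Let $d\geq3$ and $k\geq2$ satisfy $k^3+2k\geq6(d-2)$. Then the minimal fiber
functors on $\Rep(\SL_d)$ induce a family of irreducible involutive solutions on
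$\CC^{d+2k}$ of dimension at least
\[
 \tfrac23(d-2)(k^3+2k).
\]
In particular, the variety of irreducible involutive solutions on $\CC^D$ has
dimension at least $\frac{9}{1024}D^4-O(D^3)$.
\end{corollary}

\begin{proof}
The space $\Cyc(X)$ has dimension $(k^3+2k)/3$. By assumption this is at least
$\dim(M^*\oplus M)$, so the hypothesis of Theorem~\ref{thm:ybe}(2) holds for $c$ in
a dense open set. By \eqref{eq:Rc}, the map $c\mapsto R_c$ is affine and injective.
This proves the first claim. For the second, take $k:=\lfloor3D/8\rfloor$ and
$d:=D-2k$.
\end{proof}

Conjugacy classes have dimension at most $D^2$, so the last estimate also holds
for the number of parameters up to conjugacy.

\begin{remark}\label{rem:open}
We have determined which nonsolvable groups occur as supports, but not all their
fiber functors. The dimension function of every functor constructed here comes
from a homomorphism $\SL_2\to G$. We do not know whether the dimension function of
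an arbitrary fiber functor on $\Rep(G)$ must come from a homomorphism
$\SL_2\times\dots\times\SL_2\to G$. \qed
\end{remark}

\end{document}
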